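\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\He}{\operatorname{He}}
\def\qed{{\hfill $\Box$}}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Uncountably Many Affine Classes of Spherical
\vspace{0.3cm}\\
Tube Hypersurfaces: An Elementary Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
A theorem of Isaev says that closed connected $(k,n-k)$-spherical tube hypersurfaces in $\CC^{n+1}$ fall into uncountably many affine equivalence classes whenever $n\ge 7$ and $k\ge n-k\ge 2$. We give a short self-contained proof. A single family, assembled from three copies of the polynomial $u^4+6u^2v+3v^2$, covers all these signatures. Its sphericity follows from the binomial formula, and its members are distinguished by factoring a real quartic. We also treat the Fels--Kaup family of signature $(3,3)$, and show without the $j$-invariant that no two of its members are affinely equivalent.
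\end{quotation}

\section{Introduction}

A {\it tube hypersurface} in $\CC^{n+1}$ is a set $B+i\RR^{n+1}$ whose {\it base} $B$ is a smooth hypersurface in $\RR^{n+1}$. Two tubes are {\it affinely equivalent} if one is the image of the other under a map $Z\mapsto AZ+a$ with $A\in GL_{n+1}(\RR)$, $a\in\CC^{n+1}$. This happens exactly when their bases are affinely equivalent in $\RR^{n+1}$. Write $Z=(z_0,z)$ with $z=(z_1,\dots,z_n)$. A hypersurface is called {\it $(k,n-k)$-spherical} if near each of its points it is CR-equivalent to an open piece of
$$
Q_{k,n-k}:=\Bigl\{\Im z_0=\sum_{j=1}^k|z_j|^2-\sum_{j=k+1}^n|z_j|^2\Bigr\}.
$$
As usual, the signature is normalized so that $n\le 2k$.

Closed connected spherical tubes were classified up to affine equivalence by Dadok and Yang \cite{DY} for $k=n$, and by Isaev and Mishchenko \cite{IM} for $k=n-1$. In both cases the list is finite in each dimension. The classification for $k=n-2$ was announced in \cite{I1}, and the book \cite{I3} is a general reference. Our subject is the main theorem of \cite{I2}.

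\begin{theorem}\label{theorem1}{\rm\cite{I2}} \sl There are uncountably many pairwise affinely non-equivalent closed connected $(k,n-k)$-spherical tube hypersurfaces in $\CC^{n+1}$ in each of the cases

(i) $k=n-2$, $n\ge 7$;

(ii) $k=n-3$, $n\ge 7$;

(iii) $k\le n-4$.
\end{theorem}

The proof in \cite{I2} uses two families of quartic graphs. Each is mapped to the quadric by a lengthy explicit transformation, found by Chern--Moser normalization. To separate the members of a family, it shows that the bases are affinely homogeneous and have trace-free cubic terms, applies a result on affine normal forms from \cite{EE1}, and then studies M\"obius maps between the roots of two binary quartics.

A second approach is due to Fels and Kaup \cite{FK1}, who reduce the classification of spherical tubes to that of nilpotent commutative algebras with one-dimensional annihilator. As noted in \cite{I2}, this gives (ii) and (iii). The approach is developed further in \cite{FIKK} and \cite{FK2}. The latter paper constructs large families of such algebras of nil-index 3 and 4, and observes in Section 5 that the leading form of the polynomial attached to an algebra is an invariant.

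The proof in Section \ref{proof1} needs no homogeneity, normal forms, algebras or invariant theory, and it uses none of the results just quoted. The point is to write the quartic part of the equation as a combination of three fourth powers and to complete each power separately. Sphericity then reduces to one identity in two variables, and the signature is read off from the sign of one coefficient. The ingredients that go back to earlier work are identified in Remark \ref{sources}.

Theorem \ref{theorem1} leaves out the signature $(3,3)$, which was settled in \cite{FK1}. For $t\in\RR$ put
$$
c_t(w_1,w_2,w_3):=w_1^3+w_2^3+w_3^3+tw_1w_2w_3,
$$
and let $S_t\subset\CC^7$ be the tube over the graph
$$
x_0=G_t(x):=x_1x_6+x_2x_5+x_3x_4+c_t(x_4,x_5,x_6).
$$

\begin{theorem}\label{theorem2}\sl The tubes $S_t$, $t\in\RR$, are $(3,3)$-spherical and pairwise affinely non-equivalent.
\end{theorem}

With non-equivalence asserted for $t$ in a suitable interval, this is the result of Fels and Kaup that is reproved in \cite{I2} using the $j$-invariant. The statement for all $t$ reflects the known uniqueness of the real Hesse normal form (see \cite{BM}). We prove it directly in Section \ref{proof2}.

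\section{Proof of Theorem \ref{theorem1}}\label{proof1}

Since $n\le 2k$, in all three cases we have $n\ge 7$, $k\ge 4$ and $n-k\ge 2$.

For a real polynomial $F$ in $x=(x_1,\dots,x_n)$ let
$$
T_F:=\{z_0+\bar z_0=F(z+\bar z)\}\subset\CC^{n+1}.
$$
This is a closed connected tube hypersurface, whose base is the graph $x_0=F(x)$ scaled by $1/2$. Suppose that
\begin{equation}
F(z+\bar z)=2\Re F(z)+H(z^*),\label{criterion}
\end{equation}
where $z\mapsto z^*$ is a polynomial automorphism of $\CC^n$ and $H$ is a Hermitian form of signature $(k,n-k)$. Adjoining $z_0^*:=2i(z_0-F(z))$ gives an automorphism of $\CC^{n+1}$ that maps $T_F$ onto $\{\Im z_0^*=H(z^*)\}$. Thus (\ref{criterion}) implies that $T_F$ is $(k,n-k)$-spherical.

Now set
$$
g(u,v):=u^4+6u^2v+3v^2,\qquad h(u,v):=4u^3+12uv.
$$
Fix signs $\varepsilon_8,\dots,\varepsilon_n\in\{\pm1\}$. For $0<t<3$, $t\ne\sqrt8$, let $\mu:=16-2t^2$ and
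\begin{equation}
\begin{split}
F_t(x):={}&g(x_1+x_2,x_3)+g(x_1-x_2,x_4)+\mu\, g(x_2,x_5)\\
&+x_1x_6+x_2x_7+\sum_{j=8}^n\varepsilon_jx_j^2.
\end{split}\label{family}
\end{equation}

We first prove sphericity. For $a,b\in\CC$ we have
\begin{align*}
(a+\bar a)^4&=2\Re(a^4+4\bar aa^3)+6|a|^4,\\
6(a+\bar a)^2(b+\bar b)&=2\Re(6a^2b+12\bar aab)+12\Re(\bar a^2b),\\
3(b+\bar b)^2&=2\Re(3b^2)+6|b|^2.
\end{align*}
The sum of these three lines is
\begin{equation}
g(a+\bar a,b+\bar b)=2\Re\bigl(g(a,b)+\bar a\,h(a,b)\bigr)+6|b+a^2|^2.\label{identity}
\end{equation}
Applying (\ref{identity}) to each copy of $g$ in (\ref{family}), we obtain (\ref{criterion}) for $F_t$, with
$$
H(z):=6|z_3|^2+6|z_4|^2+6\mu|z_5|^2+2\Re(\bar z_1z_6+\bar z_2z_7)+2\sum_{j=8}^n\varepsilon_j|z_j|^2
$$
and
\begin{align*}
z_3^*&=z_3+(z_1+z_2)^2,\qquad z_4^*=z_4+(z_1-z_2)^2,\qquad z_5^*=z_5+z_2^2,\\
z_6^*&=z_6+h(z_1+z_2,z_3)+h(z_1-z_2,z_4),\\
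z_7^*&=z_7+h(z_1+z_2,z_3)-h(z_1-z_2,z_4)+\mu\, h(z_2,z_5),
\end{align*}
the other coordinates being unchanged. This map is a polynomial automorphism, because $z_j^*-z_j$ depends only on $z_1,\dots,z_{j-1}$.

In the first seven variables, $H$ has signature $(5,2)$ if $\mu>0$ and $(4,3)$ if $\mu<0$. If $k\ge5$, take $0<t<\sqrt8$, with $k-5$ of the $\varepsilon_j$ positive and the other $n-k-2$ negative. If $k=4$, take $\sqrt8<t<3$, with all $\varepsilon_j$ negative. Either way, $T_{F_t}$ is $(k,n-k)$-spherical for all $t$ in an open interval.

It remains to recover $t$ from the affine class of $T_{F_t}$. We write $F^{[d]}$ for the homogeneous part of degree $d$ of $F$, regarded as a polynomial on $\RR^{n+1}$ that does not involve $x_0$.

\begin{lemma}\label{leading}\sl Let $F$, $G$ be real polynomials of the same degree $d\ge2$. If $T_F$ and $T_G$ are affinely equivalent, then $G^{[d]}\circ A=\lambda F^{[d]}$ for some $A\in GL_{n+1}(\RR)$ and some real $\lambda\ne0$.
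\end{lemma}

\noindent{\bf Proof:} Let $\varphi$ be an affine bijection of $\RR^{n+1}$ taking the graph of $F$ to that of $G$, and let $A$ be its linear part. The polynomial $(x_0-G)\circ\varphi$ vanishes identically when $F(x)$ is substituted for $x_0$, so it is divisible by $x_0-F$. Both polynomials have degree $d$, so the quotient is a non-zero constant $\lambda$. Now compare the terms of degree $d$.\qed
\vspace{0.3cm}

For our family
$$
F_t^{[4]}=(x_1+x_2)^4+(x_1-x_2)^4+(16-2t^2)x_2^4=2p_tq_t,
$$
where
$$
p_t:=x_1^2+(3+t)x_2^2,\qquad q_t:=x_1^2+(3-t)x_2^2.
$$
Both factors are irreducible over $\RR$, since $0<t<3$. The quotient $r_t:=p_t/q_t$ is defined for $(x_1,x_2)\ne0$ and has minimum $1$ and maximum $(3+t)/(3-t)$.

Suppose that $T_{F_t}$ and $T_{F_s}$ are affinely equivalent. Lemma \ref{leading} gives $(p_s\circ A)(q_s\circ A)=\lambda p_tq_t$. By unique factorization, $p_s\circ A$ and $q_s\circ A$ are constant multiples of $p_t$ and $q_t$, in some order. Hence $r_s\circ A$ is a positive multiple of $r_t$ or of $1/r_t$. The ratio of the maximum of a positive function to its minimum is not affected by a bijective change of variable, by a positive constant factor, or by passing to the reciprocal. Therefore
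$$
\frac{3+s}{3-s}=\frac{3+t}{3-t},
$$
that is, $s=t$. This proves Theorem \ref{theorem1}.\qed

\begin{remark}\label{sources}\rm The quartics are those of \cite{I2}: rescaling $x_2$ turns $p_tq_t$ into $(x_1^2+x_2^2)(x_1^2+\tau x_2^2)$ with $\tau=(3+t)/(3-t)$. The coefficient $\mu$ changes sign at $\tau=17+12\sqrt2$, which is the value separating the two families of that paper. We do not claim that the tubes $T_{F_t}$ represent new affine classes.

Identity (\ref{identity}) is a small instance of the exponential construction of \cite{FK1}, \cite{FIKK}. Up to the factor $24$, it is the coefficient of $\sigma^4$ in $e^{w+\bar w}=e^we^{\bar w}$, where $w=a\sigma+b\sigma^2/2$ and $\sigma$ is real.

For polynomials arising from nilpotent algebras, the invariance of the leading form is in \cite{FK2}. An infinitesimal version of the divisibility argument in Lemma \ref{leading} occurs in the proof of Proposition 3 of \cite{EE2}.
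\end{remark}

\section{Proof of Theorem \ref{theorem2}}\label{proof2}

The dilation $Z\mapsto Z/2$ takes $S_t$ to $T_{G_t}$, so we work with the latter. Every real cubic form $c$ satisfies
$$
c(w+\bar w)=2\Re\Bigl(c(w)+\sum_j\bar w_j\,\partial_jc(w)\Bigr),
$$
as one sees by sorting the terms by their degree in $\bar w$. Hence $G_t$ satisfies (\ref{criterion}) with $H(z):=2\Re(\bar z_4z_3+\bar z_5z_2+\bar z_6z_1)$ and the automorphism
$$
z_{4-j}^*=z_{4-j}+(\partial_jc_t)(z_4,z_5,z_6),\qquad z_{3+j}^*=z_{3+j},\qquad j=1,2,3.
$$
Thus $S_t$ is $(3,3)$-spherical.

Now let $S_s$ and $S_t$ be affinely equivalent. We must show that $s=t$, and by symmetry we may assume that $s\ne-3$. Restrict the identity of Lemma \ref{leading} to the coordinate subspace of $x_4,x_5,x_6$, and absorb the real cube root of $\lambda$ into the linear map. This gives a real $3\times3$ matrix $C$ with
\begin{equation}
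c_s\circ C=c_t.\label{cubics}
\end{equation}

Put $m:=w_1w_2w_3$. The Hessian determinant of $c_t$ is
\begin{equation}
\He(c_t)=\det\begin{pmatrix}6w_1&tw_3&tw_2\\ tw_3&6w_2&tw_1\\ tw_2&tw_1&6w_3\end{pmatrix}=8(27+t^3)\,m-6t^2c_t,\label{hessian}
\end{equation}
which is a non-zero polynomial for every $t$. By (\ref{cubics}) and the chain rule, $\He(c_t)=(\det C)^2\,\He(c_s)\circ C$. In particular, $C$ is invertible.

As $s\ne-3$, formula (\ref{hessian}) expresses $m$ as a linear combination of $c_s$ and $\He(c_s)$. Therefore $m\circ C$ is a linear combination of $c_t$ and $\He(c_t)$, so that
$$
m\circ C=\alpha(w_1^3+w_2^3+w_3^3)+\beta m,\qquad\alpha,\beta\in\RR.
$$
The left-hand side is a product of three real linear forms, whereas $w_1^3+w_2^3$ is not. Setting $w_3=0$ therefore shows that $\alpha=0$. Hence $m\circ C=\beta m$, and by unique factorization $C$ has exactly one non-zero entry in each row and each column. Comparing the coefficients of $w_j^3$ in (\ref{cubics}), we find that each such entry has cube $1$, and so equals $1$. Thus $C$ is a permutation matrix. Since $c_s$ is symmetric, (\ref{cubics}) gives $s=t$. This proves Theorem \ref{theorem2}.\qed

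\end{document}
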